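\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\tT}{{\tt T}}

\begin{document}

\title{Typical motions attain the global Nekhoroshev bound for particles
on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nekhoroshev theory bounds the momentum of a particle on $\T^d$ in a
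smooth time dependent potential by $t^\epsilon$, and by a power of
$\log t$ if the potential is analytic. We prove that typical motions
really grow at the largest possible rate. Add to any smooth potential an
arbitrarily small random analytic one. Then, for every initial datum,
almost surely the time statistics of the momentum become uniform inside
a ball of radius $c(\log t)^d$, so that the momentum is at least of this
order most of the time. For analytic potentials no solution grows
faster. In the Gevrey class of index $s$ the exact rate is
$(\log t)^{sd}$, and in the smooth class the typical rate can exceed any
given subpolynomial function.
\end{abstract}

\section{Introduction}

The subject of this paper is the long time behaviour of the system with
Hamiltonian
\begin{equation}\label{hami}
H=\frac{|p|^2}{2}+V(x,t)\ ,\qquad (x,p)\in\T^d\times\R^d\ ,\quad
\T:=\R/2\pi\Z\ ,\quad d\geq1\ ,
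\end{equation}
where $V$ is bounded together with all its derivatives. Bambusi
\cite{Bam24} proved, for a larger class of perturbations, that all the
solutions satisfy
\begin{equation}\label{bambusi}
|p(t)|\leq C_\epsilon(1+|p(0)|)(1+|t|)^\epsilon\ ,\qquad
\forall t\in\R\ ,\quad\forall\epsilon>0\ .
\end{equation}
For analytic $V$, the stability theorem of Giorgilli and Zehnder
\cite{GZ92} replaces $(1+|t|)^\epsilon$ by a power of $\log t$. Both
results are versions of Nekhoroshev's theorem \cite{Nek77}, and both are
upper bounds. They do not tell whether the energy of the particle grows,
nor whether growth is the rule or the exception.

We show that it is the rule, and we find its rate. Take any analytic
potential and add to it a random analytic potential, as small as one
wishes. Then, for every initial datum, almost surely
\begin{equation}\label{conclusion}
c\,(\log T)^d\leq\max_{0\leq t\leq T}|p(t)|\leq C(\log T)^d
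\qquad\text{for all large }T\ .
\end{equation}
The lower bound is not due to rare excursions. It follows from an
equidistribution theorem: inside a ball of radius $c(\log T)^d$, the time
that the momentum spends in a region is asymptotically proportional to
the volume of the region. The same theorem gives the exact rate in
Gevrey classes, and shows that \eqref{bambusi} cannot be improved, even
for typical solutions. If the deterministic part of the potential is
periodic in time, we also prove that the motion is ergodic.

\vskip5pt

The known instability results for nearly integrable systems are of a
different kind. Starting with Arnold \cite{Arn64}, they construct special
orbits. These exist for typical perturbations in various settings
\cite{GT17,KZ20}, and in suitable examples their speed is close to
Nekhoroshev's bound \cite{MS02,ZZ17}. Small open sets of drifting orbits
occur in special Gevrey examples \cite{MS04}, and stochastic behaviour
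has been established along invariant laminations, see \cite{GKMR26} and
the references there. For perturbations which are periodic in time, KAM
theory forbids that almost every orbit drifts. We do not know of an
earlier result in which a Nekhoroshev bound is attained by almost every
orbit of a typical system.

Acceleration by a random force has been studied in $\R^d$
\cite{KP80,DK09,ADLP10}. There the particle keeps meeting independent
portions of the field. On the torus a fast particle averages the field
out, and it is accelerated only through resonances of very high order.
For the Schr\"odinger equation with random potentials we refer to
\cite{Bou99,EKS03,HSS26}.

\vskip5pt

We now describe the proof in the analytic case. At $|p|\simeq L^d$ the
growth is caused by harmonics of order $L$, whose size is exponentially
small in $L$. They act on top of a background of size one, whose dynamics
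is unknown and may be chaotic. The main point is to avoid any analysis of
this dynamics.

In the analytic part we show that, on a time window of length $L^{-3/4}$,
the motion is a polynomial function of the potential, up to errors
smaller than any given power of $L^{-1}$. Hence the response to a tiny
random perturbation determines, by extrapolation, the response that one
would observe if the background were switched off. The latter is
explicit. In this way every observable $k\cdot\nabla\psi(p)$ supported
near the resonance $k\cdot p=0$ is written as a correlation between the
random perturbation and the state at a later time. By Liouville's
theorem, such a correlation is essentially the difference of a backward
and a forward martingale increment, so its time average is small. The
idea of this decomposition is taken from Lyons and Zheng \cite{LZ88}.

The geometric part is a converse of Nekhoroshev's construction. We prove
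that the resonances of order $L$ connect any two points of a ball of
radius $cL^d$. Thus every test function with zero mean on this ball is a
combination of the above observables.

To show that the rate is exact we need the result of \cite{GZ92} with the
right exponent, and we include a short proof of it. It is based on
Lochak's approximation by periodic frequencies \cite{Loc92} and on
Neishtadt's averaging \cite{Nei84}.

\section{Main Result}

We denote by $C^\infty_b$ the space of real functions on $\T^d\times\R$
which are bounded with all their derivatives. For $s\geq1$, the Gevrey
class $G^s$ consists of those with
$|\partial^\alpha V|\leq C^{|\alpha|+1}(|\alpha|!)^s$ for some $C$ and all
$\alpha$. In particular $G^1$ consists of the functions with a bounded
holomorphic extension to a strip.

\begin{definition}\label{packet}
Let $j\geq1$ and $I_j:=\{-j,\dots,j\}^{d+1}$. The \emph{packet} of order
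$j$ with coefficients $q\in\R^{I_j}$ is
$$
u^j_q(x,t):=e^{-jt^2}\sum_{(k,m)\in I_j}q_{km}
\big[\cos(k\cdot x+mt)+\sin(k\cdot x+mt)\big]\ .
$$
\end{definition}

Thus a packet of order $j$ is $e^{-jt^2}$ times an arbitrary real
trigonometric polynomial of degree at most $j$ in each variable.

\begin{definition}\label{random}
A sequence $(\delta_j)_{j\geq1}$ is a sequence of \emph{amplitudes} if it
decays faster than any power of $j$, and $\delta_j\geq e^{-aj}$ for some
$a>0$. Given amplitudes and $V_0\in C^\infty_b$, we put
\begin{equation}\label{pot}
V^\xi(x,t):=V_0(x,t)+\sum_{j\geq1}\delta_j\sum_{n\in\Z}
u^j_{\xi_{j,n}}(x,t-n)\ ,
\end{equation}
where the $\xi_{j,n}$ are independent and uniformly distributed in the
cubes $[-1,1]^{I_j}$. We denote the law of $\xi$ by $\PP$.
\end{definition}

\begin{remark}\label{regular}
By Cauchy's estimate, the derivatives of order $i$ of the inner sum in
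\eqref{pot} are bounded by $C^{i+1}j^{d+1}(j+i)^i$. Hence $V^\xi-V_0$
ranges in a bounded subset of $C^\infty_b$, and it can be made
arbitrarily small by reducing finitely many amplitudes. If
$\delta_j=\varepsilon e^{-aj^{1/s}}$, it belongs to $G^s$, uniformly in
$\xi$, and has size $O(\varepsilon)$.
\end{remark}

\begin{theorem}\label{main}
There exist $\gamma,\rho>0$, depending only on $d$, with the following
property. Fix $V_0\in C^\infty_b$, a sequence of amplitudes and an initial
datum, and put
$$
L(T):=\max\{j\ :\ \delta_j\geq T^{-\gamma}\}\ .
$$
Then almost surely the solution of \eqref{hami} with $V=V^\xi$ satisfies
\begin{equation}\label{flat}
\lim_{T\to\infty}\frac1T\int_0^T\varphi\Big(\frac{p(t)}{L(T)^d}\Big)dt=0
\end{equation}
for every continuous $\varphi$ supported in $\{|p|<\rho\}$ with
$\int\varphi=0$. In particular, for $0<\theta<1$,
\begin{equation}\label{fraction}
\limsup_{T\to\infty}\frac1T\,{\rm meas}
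\big\{t\in[0,T]:|p(t)|\leq\theta\rho L(T)^d\big\}\leq\theta^d\ .
\end{equation}
\end{theorem}

To deduce \eqref{fraction} from \eqref{flat}, consider the time
distribution of $p(t)/L(T)^d$. On $\{|p|<\rho\}$ each of its vague limits
is a multiple of the Lebesgue measure, with mass at most one. We do not
determine this multiple, and we do not exclude that it vanishes.

By Fubini's theorem, the conclusion also holds for almost every
potential and almost every initial datum. In Gevrey classes the rate is
exact.

\begin{theorem}\label{gevrey}
Let $V_0\in G^s$, $s\geq1$, and $\delta_j=\varepsilon e^{-aj^{1/s}}$ with
$\varepsilon,a>0$. Put $c:=\rho(\gamma/a)^{sd}$.
\begin{itemize}
\item[(i)] There exists $C$ such that, for every $\xi$ and every solution,
$$
|p(t)|\leq C\big(|p(0)|+\log^{sd}(2+|t|)\big)\ ,\qquad\forall t\in\R\ .
$$
\item[(ii)] For every initial datum, almost surely
$$
\liminf_{T\to\infty}\ (\log T)^{-sd}\max_{0\leq t\leq T}|p(t)|\geq c\ .
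$$
Moreover, for $0<\theta<1$, the fraction of times $t\in[0,T]$ with
$|p(t)|\leq\theta c(\log T)^{sd}$ has upper limit at most $\theta^d$.
\end{itemize}
\end{theorem}

Part (ii) is immediate from \eqref{fraction}, since
$L(T)\sim(\gamma a^{-1}\log T)^s$. Note that $c$ depends neither on
$\varepsilon$ nor on $V_0$. In the smooth class we get the optimality of
\eqref{bambusi}.

\begin{corollary}\label{smooth}
Let $f:[1,\infty)\to[1,\infty)$ be continuous, nondecreasing and
$O(t^\epsilon)$ for every $\epsilon>0$. There exist amplitudes such that,
for every $V_0\in C_b^\infty$ and every initial datum, almost surely the
fraction of times $t\in[0,T]$ with $|p(t)|\leq f(T)$ tends to zero.
\end{corollary}

\begin{proof}
Define $T_j$ by $f(T_j)\log T_j=j$ and put $\delta_j:=T_j^{-\gamma}$.
These are amplitudes, and $L(T)$ is the integer part of $f(T)\log T$.
Apply \eqref{fraction}.
\end{proof}

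Although the energy is large most of the time, it need not tend to
infinity. We write $z=(x,p)$.

\begin{theorem}\label{ergodic}
Assume that $V_0\in C^\infty_b$ is $1$-periodic in $t$. For any
amplitudes and every initial datum, almost surely
$$
\lim_{T\to\infty}\frac{\sum_{n=0}^Tf_1(z(n))}{\sum_{n=0}^Tf_2(z(n))}
=\frac{\int f_1\,dz}{\int f_2\,dz}
$$
for all continuous compactly supported $f_1,f_2$ with $\int f_2>0$. In
particular the orbit is dense in $\T^d\times\R^d$.
\end{theorem}

\section{Analytic Part}

We fix a bounded set $\cU\subset C^\infty_b$, invariant under time
translations, which contains $V^\xi$ for every $\xi$. It then contains
the potentials obtained by deleting any set of terms from the series in
\eqref{pot}. The constants $C,c$ may change from line to line and may
depend on $d$ and $\cU$, but not on $L$ or $T$. We write $O(L^{-\infty})$
for a quantity which is $O(L^{-i})$ for every $i$. The Poisson bracket is
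$\{f;g\}=\partial_xf\cdot\partial_pg-\partial_pf\cdot\partial_xg$.

\subsection{Flows and wave operators}\label{flows}

Let $\Phi^U_{t,t'}$ be the map from time $t'$ to time $t$ for the
potential $U$. It preserves the Lebesgue measure and changes $p$ by at
most $C|t-t'|$. The vector field $(p,-\nabla_xU)$ has bounded derivatives
of every positive order, so the derivatives of $\Phi^U_{t,t'}$ of order
$i\geq1$ are bounded by $C_ie^{C_i|t-t'|}$, uniformly on the phase space.
By Gronwall's lemma, two solutions with potentials $U_1,U_2$ which agree
at time $t_0$ satisfy
\begin{equation}\label{gronwall}
|z_1(t)-z_2(t)|\leq\Big|\int_{t_0}^te^{C|t-t'|}
\|\nabla_x(U_1-U_2)(\cdot,t')\|_\infty\,dt'\Big|\ .
\end{equation}
These estimates only use bounds on the derivatives with respect to $x$.

Given a perturbation $h(x,t)$, one has
\begin{equation}\label{inter}
\Phi^{U+h}_{t,t'}=\Phi^U_{t,0}\circ S^h_{t,t'}\circ\Phi^U_{0,t'}\ ,
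\end{equation}
where $S^h$ is the propagator of the Hamiltonian
$h(\cdot,t)\circ\Phi^U_{t,0}$. Put
$$
\|h\|_i:=\sup_te^{t^2/2}\|h(\cdot,t)\|_{C^i(\T^d)}\ .
$$

\begin{remark}\label{wave}
The vector field generating $S^h$ is linear in $h$, and the integral over
$\R$ of its $C^{i+1}$ norm is at most $C_i\|h\|_{i+2}$. Hence the
derivatives of orders $1,\dots,i$ of $(h,z)\mapsto S^h_{t,t'}(z)$ are
bounded when $\|h\|_{i+2}$ is bounded, uniformly in $t,t',z$. Moreover the
\emph{wave operators}
$$
\Omega^\pm_h:=\lim_{t\to\pm\infty}S^h_{t,0}
=\lim_{t\to\pm\infty}\Phi^U_{0,t}\circ\Phi^{U+h}_{t,0}
$$
exist, are symplectic diffeomorphisms and depend smoothly on $h$. The
solution for $U+h$ starting at $z$ and the solution for $U$ starting at
$\Omega_h^\pm(z)$ approach each other faster than any exponential as
$t\to\pm\infty$.
\end{remark}

\subsection{Switching off the potential}

We fix the integers
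$$
N:=d^2+2d+4\ ,\qquad\nu:=2N+3\ .
$$

\begin{definition}
A pair $(k,\psi)\in\Z^d\times C_c^\infty(\R^d)$ is \emph{resonant at scale
$L$} if $|k|\leq L$, $\|\psi\|_{C^{\nu+1}}\leq1$, and $\psi$ is supported in
$\{|p|\leq L^d,\ |k\cdot p|\leq L/4\}$.
\end{definition}

In the next lemma $\xi$ is uniformly distributed in $[-1,1]^{I_L}$ and
$u_\xi:=u^L_\xi$.

\begin{lemma}\label{local}
There exists $b=b(d)\geq N$ such that the following holds for $L$ large
enough. Let $U\in\cU$, $0<\delta\leq L^{-b}$ and $\ell\geq1$. There is a map
$\Xi$ of the phase space, depending only on $U,L,\ell$, with
\begin{equation}\label{xi}
|\Xi(z)-\Phi^{U+\delta u_\xi}_{0,-\ell}(z)|\leq C\ ,\qquad\forall z,\xi\ ,
\end{equation}
and with this property. For every resonant pair $(k,\psi)$ and every
$\alpha\in\R$, put
$$
Y(x,p):=k\cdot\nabla\psi(p)\,\sin^2(k\cdot x+\alpha)\ .
$$
Then there exist functions $g(\xi)$ and $\phi(z)$ such that
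\begin{equation}\label{repres}
\Big|\E\big[g(\xi)\,\phi\big(\Phi^{U+\delta u_\xi}_{\ell,-\ell}(z)\big)\big]
-Y(\Xi(z))\Big|\leq CL^{-N}\ ,\qquad\forall z\ .
\end{equation}
Here $\E g=0$ and $|g|\leq\delta^{-b}$, while $|\phi|\leq1$,
$|\nabla\phi|\leq Le^{C\ell}$, and $\phi$ is supported in
$\{|p|\leq L^d+C\ell\}$.
\end{lemma}

\begin{proof}
We write $\|\cdot\|$ for $\|\cdot\|_{\nu+3}$.

\smallskip\noindent{\it Step 1: two packets.}
Put $\tau:=L^{-3/4}$. Let $\chi\in C_c^\infty((-1,1))$ be even and equal to
$1$ on $[-\frac12,\frac12]$. The function
$$
w^0(x,t):=-\chi(t/\tau)U(x,t)
$$
switches off the potential for $|t|\leq\tau/2$. Since $L\tau^2\leq1$, the
derivatives of order $i$ of $e^{Lt^2}w^0$ are $O(L^{3i/4})$. Make this
function $2\pi$-periodic in $t$ and truncate its Fourier series to $I_L$.
The error is $O(L^{-\infty})$ in every $C^i$ norm. Multiplying by
$e^{-Lt^2}$, we get a packet $w=u_{q}$ with
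$$
|q|_\infty\leq C\ ,\qquad\|w-w^0\|=O(L^{-\infty})\ ,\qquad\|w\|\leq C\ .
$$

The second packet approximates an instantaneous kick. Put
$$
a(t):=\frac{e^{-Lt^2}}{2\pi}\sum_{m\in\Z}\chi(m/L)e^{imt}\ ,\qquad
a^0(t):=\chi(2t/\tau)a(t)\ ,
$$
and let $v:=a(t)\cos(k\cdot x+\alpha)$, $v^0:=a^0(t)\cos(k\cdot x+\alpha)$.
Then $v=u_{q'}$ with $|q'|_\infty\leq C$. By Poisson summation,
$|a(t)|\leq C_iL(1+L|t|)^{-i}$ for $|t|\leq\pi$ and every $i$. Hence
$$
\|v-v^0\|=O(L^{-\infty})\ ,\qquad\|v\|\leq CL^{\nu+4}\ .
$$
Furthermore
$$
\int a(t)e^{i\omega t}dt
=\frac1{2\sqrt{\pi L}}\sum_m\chi(m/L)e^{-(\omega+m)^2/4L}\ .
$$
For $|\omega|\leq L/4$ the cutoff can be removed at an exponentially small
cost. Using Poisson summation again, we see that
$\hat a^0(\omega):=\int a^0e^{i\omega t}dt$ satisfies
\begin{equation}\label{ahat}
|\hat a^0(\omega)-1|+|(\hat a^0)'(\omega)|=O(L^{-\infty})\ ,\qquad
|\omega|\leq L/4\ .
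\end{equation}

\smallskip\noindent{\it Step 2: the response without background.}
Put $\phi_0(x,p):=\psi(p)\sin(k\cdot x+\alpha)$ and
$$
\Xi:=\Phi^{U+w^0}_{0,-\ell}\ ,\qquad
\phi:=\phi_0\circ\Phi^{U+w^0}_{0,\ell}\ .
$$
The bounds on $\phi$ are clear, and \eqref{xi} follows from
\eqref{gronwall}. Fix $z$ and define
$$
G(h):=\phi\big(\Phi^{U+h}_{\ell,-\ell}(z)\big)\ ,\qquad
F(\lambda,\mu):=G(\lambda w^0+\mu v^0)\ .
$$
For $\lambda=1$, $\mu=0$ the motion is free on the time support of $v^0$.
So \eqref{inter}, applied with $U+w^0$ in place of $U$, gives
$\partial_\mu F(1,0)=\{\phi_0;W\}(\Xi(z))$, where
$$
W(x,p):=\int v^0(x+tp,t)\,dt=\hat a^0(k\cdot p)\cos(k\cdot x+\alpha)\ .
$$
Since $\{\phi_0;\cos(k\cdot x+\alpha)\}=Y$, formula \eqref{ahat} yields
\begin{equation}\label{free}
\partial_\mu F(1,0)=Y(\Xi(z))+O(L^{-\infty})\ .
\end{equation}

\smallskip\noindent{\it Step 3: extrapolation.}
As $w^0$ and $v^0$ vanish for $|t|\geq\tau$,
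$$
F(\lambda,\mu)=\phi_0\circ\Phi^{U+w^0}_{0,\tau}\circ
\Phi^{U+\lambda w^0+\mu v^0}_{\tau,-\tau}(z')\ ,\qquad
z':=\Phi^U_{-\tau,-\ell}(z)\ .
$$
Use the variables $X=Lx$ and $\sigma=t/\tau\in[-1,1]$. Since
$L\tau^2=L^{-1/2}$, the equation of motion becomes
$$
\frac{d^2X}{d\sigma^2}=\big(\lambda'\chi(\sigma)-L^{-1/2}\big)
(\nabla_xU)\Big(\frac XL,\tau\sigma\Big)
+\mu'\,\frac{a^0(\tau\sigma)}L\,\frac kL\,
\sin\Big(\frac kL\cdot X+\alpha\Big)\ ,
$$
with $\lambda':=L^{-1/2}\lambda$ and $\mu':=L^{3/2}\mu$. For
$|\lambda'|,|\mu'|\leq1$, the right hand side has bounded derivatives in
$(X,\lambda',\mu')$. In the variables $X$ and $dX/d\sigma=L^{1/4}p$, the
function $\phi_0\circ\Phi^{U+w^0}_{0,\tau}$ has bounded derivatives up to
order $\nu+1$. Hence the same is true of $F$ as a function of
$(\lambda',\mu')$, and
$$
|\partial_\lambda^\nu\partial_\mu F(\lambda,0)|\leq CL^{(3-\nu)/2}=CL^{-N}\ ,
\qquad0\leq\lambda\leq1\ .
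$$
By Taylor's formula and \eqref{free},
\begin{equation}\label{taylor}
Y(\Xi(z))=\sum_{i=0}^{\nu-1}\frac1{i!}\,d^{i+1}G(0)[w^0,\dots,w^0,v^0]
+O(L^{-N})\ .
\end{equation}

\smallskip\noindent{\it Step 4: integration by parts.}
By \eqref{inter},
$$
G(h)=\phi_0\circ\Phi^{U+w^0}_{0,\tau}\circ\Phi^U_{\tau,0}\circ
S^h_{\ell,-\ell}\big(\Phi^U_{0,-\ell}(z)\big)\ .
$$
By Remark \ref{wave}, the differentials of $G$ up to order $\nu+1$ are
bounded by $CL^{\nu+1}$ on $\{\|h\|\leq1\}$. We also have
$\|u_\xi\|\leq CL^{d+\nu+4}$. So in \eqref{taylor} we can replace $w^0,v^0$
by $w,v$, and the base point $0$ by $\delta u_\xi$, with an error
$O(L^{-\infty})+O(\delta L^{3\nu+d+9})$. This is $O(L^{-N})$ if $b$ is large.
With $\tilde G(\xi):=G(\delta u_\xi)$ we obtain, for every $\xi$ in the cube,
\begin{equation}\label{taylor2}
Y(\Xi(z))=\sum_{i=0}^{\nu-1}\frac{\delta^{-i-1}}{i!}\,
\partial_q^i\partial_{q'}\tilde G(\xi)+O(L^{-N})\ ,
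\end{equation}
where $\partial_q,\partial_{q'}$ are directional derivatives.

Let $D:=(2L+1)^{d+1}$ be the dimension of the cube. Choose
$\varrho_1\in C_c^\infty((-1,1))$ with mean value $1$,
$0\leq\varrho_1\leq1+1/D$ and $|\varrho_1^{(i)}|\leq C_iD^i$. Let
$\varrho(\xi)$ be the product of the $\varrho_1(\xi_{km})$. Multiply
\eqref{taylor2} by $\varrho$, take the expectation and integrate by parts.
This gives \eqref{repres} with
$$
g:=\sum_{i=0}^{\nu-1}\frac{(-\delta)^{-i-1}}{i!}\,
\partial_q^i\partial_{q'}\varrho\ .
$$
Each term is a derivative of a compactly supported function, so $\E g=0$.
Finally $|g|\leq C\delta^{-\nu}D^{2\nu}\leq\delta^{-b}$ if $b$ is large.
\end{proof}

\subsection{Time averages of resonant observables}

We put $\gamma:=1/(10b)$. From now on $z(t)$ is the solution for the
potential $V^\xi$ with $z(0)=z_0$.

\begin{proposition}\label{average}
Let $\cB$ be a bounded set of initial data. Let $L$ be large, let $T$ be
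an integer with $\delta_L\geq T^{-\gamma}$, and put
$\ell:=\lceil\log T\rceil$. There exist functions $p_n^*(z_0,\xi)$,
$\ell\leq n\leq T$, with $|p_n^*-p(n)|\leq C$, such that for every pair
$(k,\psi)$ resonant at scale $L$
$$
\int_\cB\E\Big|\frac1T\sum_{n=\ell}^Tk\cdot\nabla\psi(p^*_n)\Big|\,dz_0
\leq C_\cB L^{-N}\ .
$$
\end{proposition}

\begin{proof}
Put $\delta:=\delta_L$. For $L$ large $\delta\leq L^{-b}$. Since
$b\geq N\geq d^2$, we get
\begin{equation}\label{sizes}
\delta^{-b}\leq T^{1/10}\ ,\qquad L^{d^2}\leq L^N\leq T^{1/10}\ .
\end{equation}

Split the integers of $[\ell,T]$ into classes modulo $2\ell$, and fix a
class $\cN$. Freeze all the random coefficients except
$\xi_n:=\xi_{L,n}$, $n\in\cN$. Then
$$
V^\xi=U+\delta\sum_{n\in\cN}u_{\xi_n}(x,t-n)\ ,
$$
with $U\in\cU$ fixed. Apply Lemma \ref{local} to $U(x,n+t)$, and call
$\Xi_n,g_n,\phi_n$ the result. Let $\Phi_n^{\xi_n}$ be the map from time
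$n-\ell$ to time $n+\ell$ for the potential $U+\delta u_{\xi_n}(x,t-n)$.
Define $p_n^*$ as the momentum of $\Xi_n(z(n-\ell))$. It does not depend
on $k,\psi,\alpha$.

The force of the $n$-th packet is at most $Ce^{-(t-n)^2}$, and
$e^{-\ell^2+C\ell}=O(T^{-\infty})$. So \eqref{gronwall} and \eqref{xi} give
$|p_n^*-p(n)|\leq C$, as well as the following three facts.
\begin{itemize}
\item[(a)] $z(n+\ell)=\Phi_n^{\xi_n}(z(n-\ell))+O(T^{-\infty})$.
\item[(b)] If the state at some time $t\geq n+\ell$ is kept fixed, a change
of $\xi_n$ changes $z(n+\ell)$ by $O(T^{-\infty})$.
\item[(c)] If the state at some time $t\leq n-\ell$ is kept fixed, a change
of $\xi_n$ changes $z(n-\ell)$ by $O(T^{-\infty})$.
\end{itemize}
Let $m$ be the product of $dz_0$ and of the law of $(\xi_n)_{n\in\cN}$. By
Liouville's theorem, when integrating with respect to $m$ we may use
$z(t)$, for any fixed $t$, as the independent variable in place of $z_0$.

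Let $\bar A_n(z):=\E[g_n(\xi_n)\phi_n(\Phi_n^{\xi_n}(z))]$, with $z$ fixed in
the expectation, and put
\begin{align*}
A_n&:=g_n(\xi_n)\,\phi_n(z(n+\ell))\ ,\\
D_n&:=g_n(\xi_n)\,\phi_n\big(\Phi_n^{\xi_n}(z(n-\ell))\big)
-\bar A_n(z(n-\ell))\ .
\end{align*}
As functions of $z(n+\ell)$ and of $z(n-\ell)$ respectively, these have
Lipschitz constants at most $T^C$. They are bounded by $2T^{1/10}$ and
vanish unless $|p(n)|\leq L^d+C\ell$, which defines a set of $m$-measure at
most $CT^{1/5}$. Hence their norms in $L^2(m)$ are at most $CT^{1/5}$. By
(a) and \eqref{repres},
\begin{equation}\label{LZ}
Y\big(\Xi_n(z(n-\ell))\big)=A_n-D_n+O(L^{-N})\ .
\end{equation}

We claim that, for $n<n'$ in $\cN$,
$$
\int A_nA_{n'}\,dm=O(T^{-\infty})\ ,\qquad
\int D_nD_{n'}\,dm=O(T^{-\infty})\ .
$$
In the first integral use $z(n'+\ell)$ as the independent variable. Then
$A_{n'}$ does not depend on $\xi_n$. By (b), up to $O(T^{-\infty})$, neither
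does $\phi_n(z(n+\ell))$. Now integrate in $\xi_n$ and use $\E g_n=0$. In
the second integral use $z(n-\ell)$ as the independent variable. Then
$D_n$ does not depend on $\xi_{n'}$. By (c), up to $O(T^{-\infty})$, neither
does $z(n'-\ell)$. For fixed $z(n'-\ell)$ the mean of $D_{n'}$ in $\xi_{n'}$
is zero, and the claim follows.

Thus $\sum_{\cN}A_n$ and $\sum_\cN D_n$ have norm at most $CT^{7/10}$ in
$L^2(m)$. By \eqref{LZ} and the Schwarz inequality,
$$
\int_\cB\E\Big|\sum_{n\in\cN}Y\big(\Xi_n(z(n-\ell))\big)\Big|\,dz_0
\leq C_\cB\big(T^{7/10}+\#\cN\,L^{-N}\big)\ .
$$
This bound is uniform in the frozen coefficients, so we can average over
them. Sum over the $2\ell$ classes and use
$\ell T^{7/10}\leq CTL^{-N}$, which follows from \eqref{sizes}. Finally add
the estimates for $\alpha=0$ and $\alpha=\pi/2$.
\end{proof}

\subsection{Averaging along a periodic frequency}

The next lemma is needed only for Theorem \ref{gevrey}(i). Its constants
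depend on the Gevrey bounds of $V$.

\begin{lemma}\label{periodic}
Let $V\in G^s$. There exist $A,C_1\geq1$ and $c>0$ such that the following
holds for $L$ large. Let $\omega\in\R^d$ and $\tT>0$ satisfy
$\tT\omega\in2\pi\Z^d$, and assume that $r:=2\pi/(AL\tT)\geq1$. If a
solution has $|p(t)-\omega|\leq r$ for $t_0\leq t\leq t_1$, then
$$
|\omega\cdot(p(t_1)-p(t_0))|\leq C_1+C_1|\omega|\,e^{-cL^{1/s}}(t_1-t_0)\ .
$$
\end{lemma}

\begin{proof}
Let $V=\sum_{i\geq0}V_i$ be a Littlewood--Paley decomposition in $(x,t)$.
Then $|V_i|\leq Ce^{-c2^{i/s}}$, and at distance $y$ from the real domain
this bound is multiplied by at most $e^{C2^iy}$. Put
$\tilde V:=\sum_{2^i\leq L}V_i$ and $n_*:=\lfloor\kappa L^{1/s}\rfloor$. If
$\kappa$ is small, $\tilde V$ and its gradient are bounded by $C$ on the
strip of width $2n_*/L$. On the real domain
$|\nabla(V-\tilde V)|\leq Ce^{-cL^{1/s}}$.

For $0\leq i\leq n_*$, let $\cD_i$ be the complex neighbourhood of width
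$(2n_*-i)/L$ of the real set $\{(x,p,t):|p-\omega|\leq r\}$. Let $[f]_i$ be
the supremum on $\cD_i$ of the gradient of $f$ in $(x,p,t)$. We conjugate
$|p|^2/2+\tilde V$, up to a constant, to $\omega\cdot p+g_i+f_i$ on $\cD_i$,
where
\begin{equation}\label{iter}
\omega\cdot\partial_xg_i=0\ ,\qquad[g_i]_i\leq Cr\ ,\qquad
\sup_{\cD_i}|f_i|+[f_i]_i\leq C2^{-i}\ .
\end{equation}
We start from $g_0=|p-\omega|^2/2$ and $f_0=\tilde V$. Let $\bar f_i$ be the
average of $f_i$ along the periodic flow $x\mapsto x+\sigma\omega$, and put
$$
\chi:=\frac1\tT\int_0^\tT\sigma\,(f_i-\bar f_i)(x+\sigma\omega,p,t)\,d\sigma\ .
$$
Then $\{\omega\cdot p;\chi\}=\bar f_i-f_i$ and $[\chi]_i\leq\tT[f_i]_i$. Let
$\Psi^\sigma$ be the Hamiltonian flow of $\chi$ at fixed $t$. For
$|\sigma|\leq1$ it moves points by at most $C2^{-i}/(AL)$, which is less
than $1/(2L)$ if $A$ is large. The time dependent transformation $\Psi^1$
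produces $g_{i+1}=g_i+\bar f_i$ and
$$
f_{i+1}=\int_0^1\Big(\{g_i+\sigma f_i+(1-\sigma)\bar f_i;\chi\}
-\partial_t\chi\Big)\circ\Psi^\sigma\,d\sigma\ .
$$
On the domain halfway between $\cD_i$ and $\cD_{i+1}$ we have
$|f_{i+1}|\leq Cr\tT[f_i]_i\leq C[f_i]_i/(AL)$. Cauchy's estimate gives
$[f_{i+1}]_{i+1}\leq C[f_i]_i/A\leq[f_i]_i/2$ for $A$ large. This proves
\eqref{iter}.

Let $p'$ be the momentum after $n_*$ steps, as a function of $(x,p,t)$,
and put $J:=\omega\cdot p'$. The $i$-th step changes $\omega\cdot p$ by at
most $2\sup|f_i|$, so $|J-\omega\cdot p|\leq C$. The total transformation
moves points by at most $C/(AL)$, so $|\partial_pp'|\leq C$ by Cauchy's
estimate. Along the true solution, $\dot J$ is the sum of
$-\omega\cdot\partial_xf_{n_*}$ and of the contribution of $V-\tilde V$.
Hence $|\dot J|\leq C|\omega|e^{-cL^{1/s}}$.
\end{proof}

\section{Geometric Part}

\subsection{Resonant paths}

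In this subsection the constants depend only on $d$. Given $K\geq1$ and
$p\in\R^d$, define a Euclidean norm on $\R^d$ by
$$
|k|_p^2:=K^{-2}\big(|k|^2+(k\cdot p)^2\big)\ .
$$
A \emph{module} is a subgroup $M\subset\Z^d$ with $M=\Z^d\cap M_\R$, where
$M_\R$ is its real span. Let $|M|$ be its covolume in the standard norm
and $p_M$ the orthogonal projection of $p$ on $M_\R$. If $M$ has rank $i$,
its covolume in the norm $|\cdot|_p$ is
\begin{equation}\label{covol}
K^{-i}|M|\sqrt{1+|p_M|^2}\ .
\end{equation}

\begin{definition}
A segment $[p,p']$ is \emph{$C$-resonant} if $p'-p$ lies in the span of
the vectors $k\in\Z^d$ with $|k|_p\leq C$ and $|k|_{p'}\leq C$.
\end{definition}

By convexity, such vectors satisfy $|k|\leq CK$ and $|k\cdot p''|\leq CK$ at
every point $p''$ of the segment.

\begin{lemma}\label{paths}
There exists $C_d\geq1$ such that every $p$ with $|p|\leq K^d$ is joined to
the origin by at most $2d+1$ segments which are $C_d$-resonant and lie in
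the ball of radius $C_dK^d$.
\end{lemma}

\begin{proof}
We construct points $p_i$ with $|p_i|\leq CK^d$, and modules $M_i$ of rank
$i$ whose real span is generated by integer vectors with
$|k|_{p_i}\leq C$. We start from $p_0=p$ and $M_0=\{0\}$. Consecutive points
will be joined by two resonant segments. Since $[p_d,0]$ is resonant,
this proves the lemma.

Let $i<d$, $M:=M_i$ and $p^\perp:=p_i-(p_i)_M$. The segment $[p_i,p^\perp]$ is
resonant. By reduction theory \cite{Cas}, $M$ has a basis $k_1,\dots,k_i$
with $|k_l|\leq CK$ and $\prod|k_l|\leq C|M|$. Put
$m_l:=\lceil K/|k_l|\rceil$, and define $y\in M_\R$ by
$$
k_1\cdot y=K\ ,\qquad k_{l+1}\cdot y=m_l\,k_l\cdot y\quad(1\leq l<i)\ .
$$
For $i=0$ take $y=0$. The dual basis has bounded lengths, so
$|y|\leq CK^i$. On the other hand, for $i\geq1$,
\begin{equation}\label{long}
|y|\geq\frac{Km_1\cdots m_{i-1}}{|k_i|}\geq\frac{K^i}{C|M|}\ .
\end{equation}
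Put $p_{i+1}:=p^\perp+y$. The vectors
$$
k_1\ ,\quad k_2-m_1k_1\ ,\quad\dots\ ,\quad k_i-m_{i-1}k_{i-1}
$$
form a basis of $M$. They have length at most $CK$, and their scalar
products with $y$ are $K,0,\dots,0$. Hence $[p^\perp,p_{i+1}]$ is resonant.

Now use the norm $|\cdot|_{p_{i+1}}$. By \eqref{covol} and \eqref{long}, $M$
has covolume at least $1/C$, while $\Z^d$ has covolume at most $C$. So the
projection of $\Z^d$ orthogonally to $M_\R$ is a lattice of covolume at
most $C$. By Minkowski's theorem it contains a nonzero vector of norm at
most $C$. Lift it to $\Z^d$. Since $M$ has a basis of bounded norm, we can
subtract an element of $M$ and get $k\in\Z^d\setminus M$ with
$|k|_{p_{i+1}}\leq C$. Let $M_{i+1}$ be the module spanned by $M$ and $k$.
\end{proof}

Fix $\Gamma\in C_c^\infty(\R^d)$, nonnegative, supported in the unit ball
and with integral $1$. Put $\rho:=(8C_d)^{-d}$.

\begin{corollary}\label{decomp}
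Let $L$ be large and $|\bar p|\leq\rho L^d$. Then
$$
\Gamma(p-\bar p)-\Gamma(p)=\sum_ic_i\,k_i\cdot\nabla\psi_i(p)\ ,\qquad
\sum_i|c_i|\leq CL^{2d}\ ,
$$
where the sum is finite and the pairs $(k_i,\psi_i)$ are resonant at
scale $L$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{paths} with $K=L/(8C_d)$. For each segment $[p',p'']$ of the
path, write $p''-p'=\sum c_l'k_l$ with linearly independent resonant
vectors $k_l$. Their Gram determinant is at least $1$, so
$|c_l'|\leq CL^{2d-1}$ by Cramer's rule. Then
$$
\Gamma(p-p'')-\Gamma(p-p')=-\sum_lc_l'\,k_l\cdot\nabla
\int_0^1\Gamma\big(p-p'-\sigma(p''-p')\big)\,d\sigma\ .
$$
The integral has bounded $C^{\nu+1}$ norm and is supported within distance
$1$ of the segment. There $|k_l\cdot p|\leq2C_dK=L/4$ and $|p|\leq L^d$.
Normalize it and sum over the segments.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

We first prove \eqref{flat} for almost every pair $(z_0,\xi)$. By density
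it is enough to treat one function $\varphi$ of class $C^1$ and one bounded
set $\cB$ of initial data. Put $\varphi_L(p):=\varphi(p/L^d)$. Since
$\varphi$ has zero mean,
$$
(\varphi_L*\Gamma)(p)=\int\varphi_L(\bar p)
\big[\Gamma(p-\bar p)-\Gamma(p)\big]\,d\bar p\ ,\qquad
\int|\varphi_L|\leq CL^{d^2}\ .
$$
For $T$ and $L$ as in Proposition \ref{average}, put
$$
Z_{T,L}:=\frac1T\sum_{n=\ell}^T(\varphi_L*\Gamma)(p_n^*)\ .
$$
That proposition and Corollary \ref{decomp} give
\begin{equation}\label{Z}
\int_\cB\E|Z_{T,L}|\,dz_0\leq CL^{d^2+2d-N}=CL^{-4}\ .
\end{equation}
The function $\varphi_L$ has Lipschitz constant $CL^{-d}$, and
$|p(t)-p_n^*|\leq C$ for $|t-n|\leq1$. Hence, for every $(z_0,\xi)$,
\begin{equation}\label{Z2}
\Big|\frac1T\int_0^T\varphi_L(p(t))\,dt-Z_{T,L}\Big|
\leq C\Big(L^{-d}+\frac{\log T}T\Big)\ .
\end{equation}

Let $T_i:=\lceil e^{\sqrt i}\rceil$. If $i$ is large and
$T_{i-1}\leq T\leq T_i$, then $L=L(T)$ satisfies $\delta_L\geq T_i^{-\gamma}$.
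It also satisfies $L\geq c\sqrt i$, because $\delta_j\geq e^{-aj}$. By
\eqref{Z}, the sum of $|Z_{T_i,L}|$ over all such pairs $(i,L)$ has
integral at most $C\sum_ii^{-3/2}$. So its terms tend to zero almost
everywhere. Since $T_i/T_{i-1}\to1$, \eqref{Z2} gives \eqref{flat}.

It remains to pass to every initial datum. We call \emph{elementary} a
function $u^j_q(x,t-n)$ in which one coefficient of $q$ is $1$ and the
others are $0$. Thus each scalar coordinate of $\xi$ corresponds to an
elementary packet. Given such a packet $u$ and a potential $V\in\cU$, put
$$
W_u^+(z):=\int_0^\infty u(x(t),t)\,dt\ ,\qquad
W_u^-(z):=\int_{-\infty}^0u(x(t),t)\,dt\ ,
$$
along the solution for $V$ starting at $z$. These are smooth functions. If
$V=U+h$, then \eqref{inter}, applied with $V$ in place of $U$, shows that
\begin{equation}\label{variation}
\frac d{d\mu}\Big|_{\mu=0}\Omega^\pm_{h+\mu u}
=\pm\,d\Omega_h^\pm\,X_{W_u^\pm}\ ,
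\end{equation}
where $X_W$ is the Hamiltonian vector field of $W$.

\begin{lemma}\label{span}
At every point, the differentials $dW^+_u$ span the cotangent space. The
same is true of the differentials $d(W_u^++W_u^-)$.
\end{lemma}

\begin{proof}
A vector annihilated by all of them gives a solution $J(t)$ of the
linearized equation $\ddot J=-\nabla_x^2V\,J$ such that
$\int\nabla_xu\cdot J\,dt=0$ for all $u$. Here $J$ grows at most
exponentially. Let $k$ be a vector of the standard basis and
$y(t):=e^{ik\cdot x(t)}k\cdot J(t)$. Then, for every $j\geq1$,
$$
\int y(t)\,e^{-j(t-1)^2}dt=0\ ,\qquad
\int y(t)\sin(t-1)\,e^{-j(t-1)^2}dt=0\ .
$$
Letting $j\to\infty$ we get $y(1)=\dot y(1)=0$. Hence $J(1)=\dot J(1)=0$, so
$J$ vanishes identically.
\end{proof}

\begin{lemma}\label{every}
Consider a measurable property of curves $z(t)$, $t\geq0$, which is shared
by any two curves approaching each other exponentially fast. If it holds
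for the solution for almost every $(z_0,\xi)$, then for every $z_0$ it holds
for almost every $\xi$.
\end{lemma}

\begin{proof}
Let $E(\xi)$ be the set of initial data for which the property fails. Let
$F$ be a finite set of scalar coordinates. Write $\xi=(\xi_F,\xi')$ and
$V^\xi=U+h$, where $U:=V^{(0,\xi')}$. By Remark \ref{wave},
$$
z\in E(\xi)\iff\Omega^+_h(z)\in E(0,\xi')\ .
$$
Hence $E(0,\xi')$ is a null set for almost every $\xi'$. Fix $z_0$. For such
$\xi'$, the points $\xi_F$ at which $\xi_F\mapsto\Omega_h^+(z_0)$ is a
submersion and takes a value in $E(0,\xi')$ form a null set. By
\eqref{variation} and Lemma \ref{span}, for every $\xi$ this map is a
submersion at $\xi_F$ for some $F$. There are countably many sets $F$, so
$\PP\{z_0\in E(\xi)\}=0$.
\end{proof}

Lemma \ref{every} applies to \eqref{flat}. This concludes the proof of
Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{gevrey}(i)}

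By Remark \ref{regular}, $V^\xi$ belongs to $G^s$ uniformly in $\xi$. It is
enough to show that, for $R$ large, a solution with $|p(0)|\leq R/2$ stays
in $\{|p|<R\}$ for $|t|\leq\exp(cR^{1/(sd)})$. By time reversal we consider
$t\geq0$.

Define $L$ by $R=A_1L^d$, where $A_1$ is a large constant. Let $t_1$ be the
first time at which $|p|=R$. By Minkowski's theorem there is
$v\in\Z^d\setminus\{0\}$ with
$$
{\rm dist}\big(v,\R\,p(t_1)\big)\leq\frac1{4AL}\ ,\qquad
|v|\leq C(AL)^{d-1}\ ,\qquad v\cdot p(t_1)>0\ .
$$
Put $\omega:=Rv/|v|$ and $\tT:=2\pi|v|/R$, so that the radius in Lemma
\ref{periodic} is $r=R/(AL|v|)$. Then $|p(t_1)-\omega|\leq r/2$. We choose
$A_1$ so large that $r^2\geq8C_1$.

For $|p|\leq R$ one has $|p-\omega|^2\leq2(R^2-\omega\cdot p)$, with equality if
$|p|=R$. So the function $e(t):=R^2-\omega\cdot p(t)$ satisfies
$e(t_1)\leq r^2/8$, while $e(0)\geq R^2/2>r^2/2$. Let $t_0<t_1$ be the last
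time at which $e=r^2/2$. On $[t_0,t_1]$ we have $|p-\omega|\leq r$, and
$\omega\cdot p$ increases by at least $3r^2/8\geq3C_1$. By Lemma
\ref{periodic},
$$
t_1\geq t_1-t_0\geq R^{-1}e^{cL^{1/s}}\ ,
$$
which is the required estimate. \qed

\subsection{Proof of Theorem \ref{ergodic}}

We use Hopf's argument. Let $\Sigma$ be the shift $\xi_{j,n}\mapsto\xi_{j,n+1}$.
The map
$$
(z,\xi)\mapsto\big(\Phi^{V^\xi}_{1,0}(z),\Sigma\xi\big)
$$
is invertible and preserves $dz\otimes\PP$. It is conservative. Indeed, by
\eqref{bambusi}, any set of positive measure has a subset of positive
measure whose first $T$ iterates lie in $\{|p|\leq CT^{1/(2d)}\}$. This region
has measure $O(T^{1/2})$, so the iterates cannot be disjoint.

Put $f_0:=(1+|p|^2)^{-d}$ and let $f$ be $C^1$ with compact support. By
Hopf's ratio ergodic theorem \cite[Section 2.2]{Aar}, almost everywhere the
sums $\sum f_0(z(n))$ diverge in both time directions, and the forward and
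the backward ratios $\sum f(z(n))/\sum f_0(z(n))$ converge to the same
limit $f^*(z,\xi)$. This is a bounded invariant function with
$\iint f^*f_0\,dz\,d\PP=\int f\,dz$.

Single out one scalar coordinate $\xi_u$, corresponding to an elementary
packet $u$. Write $\xi=(\xi_u,\xi')$ and $V^\xi=U+h$, with $U=V^{(0,\xi')}$. Let
$f^\pm(\cdot,\xi')$ be the forward and the backward limits for the potential
$U$. By Remark \ref{wave}, almost everywhere
$$
f^*(\cdot,\xi)=f^+(\cdot,\xi')\circ\Omega_h^+=f^-(\cdot,\xi')\circ\Omega_h^-\ .
$$
For almost every $\xi'$, the last two expressions are smooth functions of
$\xi_u$ with values in distributions. So they coincide for all $\xi_u$.
Differentiating and using \eqref{variation}, we get, for almost every
$\xi$,
$$
\{f^*(\cdot,\xi);W_u^++W_u^-\}=0
$$
in the sense of distributions. There are countably many $u$, so Lemma
\ref{span} shows that $f^*$ does not depend on $z$. Being invariant under the
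ergodic shift $\Sigma$, it is the constant $\int f/\int f_0$.

The divergence of $\sum f_0(z(n))$, together with the value of the forward
limit, is a property to which Lemma \ref{every} applies. So it holds almost
surely for every initial datum. Take a countable family of functions $f$
such that the quotients $f/f_0$ are uniformly dense among the continuous
compactly supported functions. The limit then extends to all continuous
compactly supported $f$. Dividing the limits for $f_1$ and $f_2$ we get the
thesis. \qed

\end{document}
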